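\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Wc}{W^{\mathrm{conn}}}
\newcommand{\Wl}{W^{\mathrm{col}}}

\begin{document}

\title[The homotopical form of Frieze's theorem]{Minimum connected spanning complexes and the homotopical form of Frieze's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the $d$-simplices on $n$ vertices independent uniform weights. We study the minimum weight of a $(d-1)$-connected spanning complex, the homotopical analogue of the minimum spanning tree in Frieze's $\zeta(3)$-limit theorem. For every $d\neq2$, this weight divided by $n^{d-1}$ converges to the same constant $I_{d-1}$ as the weight of the minimum spanning acycle. For $d=2$ it does not. In that dimension the lightest simply connected complex weighs as much as the lightest collapsible one, up to $o(n)$, and its expected weight divided by $n$ stays strictly between $I_1$ and $\zeta(3)$.
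\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and let $\Delta$ be the full simplicial complex on $\{1,\dots,n\}$. Its $d$-simplices $\sigma$ carry independent weights $t_\sigma$, uniform on $[0,1]$. A \emph{spanning complex} is a complex $T$ with $\Delta^{(d-1)}\subset T\subset\Delta^{(d)}$. We identify it with its set of $d$-simplices and put $\wt(T)=\sum_{\sigma\in T}t_\sigma$. The spanning complexes $\K(t)=\{\sigma\mid t_\sigma\le t\}$ form the $d$-Linial--Meshulam process. For $d=1$, the lightest connected spanning complex is the minimum spanning tree, and Frieze \cite{Fr} proved the following.

\medskip\noindent
{\bf Frieze's $\zeta(3)$-Limit Theorem.}
\emph{The expected weight of the minimum spanning tree tends to $\zeta(3)$ as $n\to\infty$.}
\medskip

Hiraoka and Shirai \cite{HS} extended the problem to higher dimensions by reading connectivity homologically. Let $W^\Q$ be the least weight of a spanning complex with $H_{d-1}(T;\Q)=0$. It is attained by a spanning acycle in the sense of Kalai \cite{Ka}. They identified it with a lifetime sum of persistent homology,
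\begin{equation}\label{eq:life}
W^\Q=\int_0^1\dim H_{d-1}(\K(t);\Q)\,dt,
\end{equation}
showed that its mean has order $n^{d-1}$, and predicted a limiting constant $I_{d-1}$. Building on the work of Linial and Peled \cite{LP}, Hino and Kanazawa \cite{HK} proved that
\begin{equation}\label{eq:HK}
W^\Q/n^{d-1}\to I_{d-1}\quad\text{in }L^1.
\end{equation}
The individual weights in the minimum spanning acycle are studied in \cite{STY,FMT}. All these results use field coefficients, for which the optimum is a matroid basis and is found greedily.

In this paper we read connectivity homotopically. Let $W^\Z$, $\Wc$ and $\Wl$ be the least weights of a spanning complex which, respectively, has $H_{d-1}(T;\Z)=0$, is $(d-1)$-connected, and is collapsible. Then
\[
W^\Q\le W^\Z\le\Wc\le\Wl .
\]
The four quantities coincide for $d=1$. For $d\ge2$ the last three are not given by a matroid, and no formula like \eqref{eq:life} is available.

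The known results do not suggest a clear answer. For $d=2$, the integer homology of $\K(t)$ vanishes at $t$ of order $(\log n)/n$ \cite{LM,HKP}, while its fundamental group survives until $t=n^{-1/2+o(1)}$ \cite{BHK}. This does not separate the weights, since a few heavy triangles cost little. Indeed, Benjamini, Lubetzky and Peled \cite{BLP} showed that the optimal homological and homotopical fillings of one fixed $3$-cycle coincide with high probability.

Our first result is deterministic. Let $X$ be a complex of dimension at most $d$. Starting from a set $S$ of $(d-1)$-simplices, repeatedly add the missing facet of any $d$-simplex of $X$ whose other facets are all present. The resulting set is the \emph{closure} of $S$. We call $S$ \emph{contagious} if its closure contains every $(d-1)$-simplex of $X$, and write $\mu(X)$ for the least size of a contagious set. For $d=2$, the \emph{incidence graph} of $X$ is the bipartite graph joining each triangle to its three edges, and $f_1(X)$ is the number of edges of $X$.

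\begin{thm}\label{thm:det}
Let $X$ be a finite connected simplicial complex of dimension at most $2$, and let $\ell\ge1$ be an integer. Let $S_0$ be a set of edges which contains a spanning tree and meets every cycle of length at most $12\ell$ in the incidence graph. If $\pi_1(X)$ has no nonabelian free subgroup, then
\[
\mu(X)\le |S_0|+f_1(X)/\ell+1 .
\]
\end{thm}

For $d=2$, let $W^*$ be the least weight of a spanning complex whose fundamental group has no nonabelian free subgroup, so that $W^*\le\Wc$. The main result is the following.

\begin{thm}\label{thm:main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] For every $d\ge1$, $W^\Z/n^{d-1}\to I_{d-1}$ in $L^1$. Consequently, for every $d\neq2$,
\[
\Wc/n^{d-1}\to I_{d-1}\quad\text{in }L^1.
\]
\item[(ii)] For every $d\ge2$ there is $\kappa_d>0$ such that $\Wl\ge(I_{d-1}+\kappa_d)n^{d-1}$ with high probability.
\item[(iii)] For $d=2$, we have $\E|\Wl-W^*|=o(n)$ and
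\[
I_1<\liminf_{n\to\infty}\frac{\E\Wc}{n}\le\limsup_{n\to\infty}\frac{\E\Wc}{n}<\zeta(3).
\]
\end{enumerate}
\end{thm}

Thus the homological and the collapsible problems have different constants for all $d\ge2$. The homotopical problem follows the first when $d\ge3$ and the second when $d=2$. For $d=2$ it makes no difference, to leading order, whether we ask for an amenable, finite or trivial fundamental group, for contractibility, or for collapsibility. A perfect fundamental group, on the other hand, is strictly cheaper. We do not prove that $\E\Wc/n$ converges for $d=2$.

Several ingredients come from earlier work. The closure rule is the triadic process of \cite{KPS}, and its relation to simple connectivity is exploited in \cite{CPSTZ}. The last step in the proof of Theorem \ref{thm:det} is a standard small cancellation argument. Part (i) needs the shadow of $\K(c/n)$ in positive characteristic, where the spectral method of \cite{LP} does not apply. For this we combine the pinning technique for sparse random matrices \cite{ACGM,CEGHR} with the Maxwell construction of coding theory \cite{MMU}, and add an argument for the dependence between simplices that share vertices.

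Section \ref{sec:pre} collects basic tools. Theorem \ref{thm:det} is proved in Section \ref{sec:det}. Section \ref{sec:field} compares minimum spanning acycles over different fields. The proof of Theorem \ref{thm:main} occupies Section \ref{sec:main}, and Section \ref{sec:conc} states what remains open.

\section{Spanning Complexes and Lifetime}\label{sec:pre}

Throughout, $N=\binom nd$ and $r=\binom{n-1}d$. An event holds \emph{with high probability} if its probability tends to $1$.

\subsection{Shadow and Greedy Algorithm}
For a field $\F$ and a spanning complex $Y$, let $\beta_\F(Y)$ be the dimension of the reduced homology $H_{d-1}(Y;\F)$. The \emph{shadow} $\Sh_\F(Y)$ is the set of $d$-simplices of $\Delta$ whose boundary lies in the $\F$-span of the boundaries of the simplices of $Y$. Adding $\sigma$ to $Y$ lowers $\beta_\F$ by one if $\sigma\notin\Sh_\F(Y)$, and otherwise leaves it unchanged.

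Starting from a fixed spanning complex $Y_0$, scan the simplices in order of increasing weight and add each one that is outside the current shadow. Let $G_\F(Y_0)$ be the set of added simplices. Then $\beta_\F(Y_0\cup G_\F(Y_0))=0$, and exactly $\beta_\F(Y_0\cup\K(t))$ of the added simplices are heavier than $t$. The set $T_\F=G_\F(\emptyset)$ is the minimum spanning acycle over $\F$, and $\wt(T_\Q)=W^\Q$.

\begin{lem}\label{lem:decay}
For every field $\F$ and every fixed $Y_0$,
\[
\E\beta_\F(Y_0\cup\K(t))\le\beta_\F(Y_0)e^{-nt/(d+1)},\qquad
\E\,\wt(G_\F(Y_0))\le\frac{d+1}{n}\beta_\F(Y_0).
\]
\end{lem}
\begin{proof}
Let $R(t)$ be the number of $d$-simplices outside $\Sh_\F(Y_0\cup\K(t))$. Then
\begin{equation}\label{eq:deriv}
-\frac{d}{dt}\E\beta_\F(Y_0\cup\K(t))=\frac{\E R(t)}{1-t}\ge\E R(t).
\end{equation}
The boundaries of the $d$-simplices through any one vertex span all $(d-1)$-cycles, so at least $\beta_\F(Y_0\cup\K(t))$ of these simplices are outside the shadow. Summing over the vertices gives $(d+1)R(t)\ge n\beta_\F(Y_0\cup\K(t))$, as in \cite{HS,LP2}. The first inequality follows, and the second is obtained by integrating it.
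\end{proof}

We use two more probabilistic facts. The first is immediate from Freedman's martingale inequality \cite{Fre}.

\begin{lem}\label{lem:conc}
Let $f$ be a function of independent Bernoulli variables whose means sum to at most $CN$. If changing one variable changes $f$ by at most $1$, then $\P(|f-\E f|>\varepsilon N)\le2e^{-aN}$, where $a=a(C,\varepsilon)>0$.
\end{lem}

\begin{lem}\label{lem:sprinkle}
Let $(t'_\sigma)$ and $(t''_\sigma)$ be two independent copies of the weights, and let $0<\delta<1$. They can be coupled with $(t_\sigma)$ so that $t_\sigma\le\min\{t'_\sigma/(1-\delta),\,t''_\sigma/\delta\}$ for all $\sigma$.
\end{lem}
\begin{proof}
The minimum exceeds $x\in[0,1]$ with probability $(1-(1-\delta)x)(1-\delta x)\ge1-x$.
\end{proof}

\subsection{Contagious Sets and Collapses}
We say that a $d$-simplex \emph{generates} a facet when it is used to add that facet to the closure.

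\begin{lem}\label{lem:coll}
\begin{enumerate}
\item[(a)] If $T$ is a collapsible spanning complex and $Y$ is any spanning complex, then $|T\setminus Y|\ge\mu(Y)-\binom{n-1}{d-1}$.
\item[(b)] Let $d=2$. If a spanning tree is contagious in a spanning complex $Y$, then $Y$ contains a collapsible spanning complex.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Being acyclic, $T$ has $r$ simplices of dimension $d$. A collapse removes each of them together with a facet. Reading the collapse backwards, the other $N-r=\binom{n-1}{d-1}$ simplices of dimension $d-1$ form a contagious set in $T$. Adding the facets removed with the members of $T\setminus Y$ makes this set contagious in $Y$.

(b) For each edge outside the tree, keep the triangle that generates it. Removing these pairs in reverse order collapses the resulting complex onto the tree.
\end{proof}

For $d=2$ we shall use the cone construction of Kalai (see \cite{LP2}). For each vertex $v$, let $M_v$ be the minimum spanning tree on $\{1,\dots,v-1\}$ when the edge $xy$ has weight $t_{xyv}$. Put
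\begin{equation}\label{eq:lex}
T_{\rm cone}=\{xyv\mid 3\le v\le n,\ xy\in M_v\}.
\end{equation}
The star at vertex $1$ is contagious in $T_{\rm cone}$: for $v=3,4,\dots$ in turn, the edges $uv$ with $1<u<v$ are generated from $1v$ by moving outwards along $M_v$. Each $M_v$ has expected weight at most $2$, by Lemma \ref{lem:decay} for $d=1$. Hence $\E\Wl\le2n$.

\section{Fundamental Group and Contagious Sets}\label{sec:det}

We now prove Theorem \ref{thm:det}. The idea is to enlarge $S_0$ cheaply until killing its closure leaves a negatively curved presentation.

Let $S\supset S_0$ be a set of edges equal to its own closure. Every triangle has zero, one or three edges in $S$. Call it \emph{full} in the first case and \emph{thin} in the second. A \emph{cluster} is a component of the subgraph of the incidence graph induced by the thin triangles and the edges outside $S$. If one edge of a cluster is added to $S$, the new closure contains all edges of that cluster.

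\begin{lem}\label{lem:free}
Suppose that there are at least two clusters and that each contains at most $\ell$ edges of $X$. Then $\pi_1(X)$ has a nonabelian free subgroup.
\end{lem}
\begin{proof}
No cycle of length at most $12\ell$ in the incidence graph avoids $S$. Hence every cluster is a tree, of diameter at most $2\ell-2$. Let $B$ be the bipartite multigraph whose vertices are the clusters and the full triangles, in which each side of a full triangle joins that triangle to the cluster of the side. A cycle of length $2j$ in $B$ lifts to a cycle of length at most $2j\ell$ in the incidence graph which avoids $S$. Therefore $B$ has no cycle of length at most $12$, and in particular no multiple edge.

Let $G$ be the group generated by the edges of $X$, with the triangle boundaries and the edges in $S$ as relators. Since $S$ contains a spanning tree, $G$ is a quotient of $\pi_1(X)$. A thin triangle identifies two generators up to inversion. The clusters are trees, so these identifications leave one generator for each cluster and no additional relation. Thus $G=\pi_1(P)$, where $P$ has one vertex, one loop for each cluster, and one triangular cell for each full triangle.

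The link of the vertex of $P$ has two vertices $x^+,x^-$ for each loop $x$, and one edge for each corner of a cell. A corner joins two different sides of its cell, and each side labelled $x$ has exactly one end at $x^+$ and one at $x^-$. Hence a non-backtracking walk of length $j$ in the link gives a non-backtracking walk of length $2j$ in $B$. It follows that the link has no cycle of length at most $6$, and no path of length at most $3$ from $x^+$ to $x^-$.

Give each cell the metric of the equilateral hyperbolic triangle with angles $2\pi/7$. Every cycle in the link then has length at least $2\pi$, so the universal cover of $P$ is CAT$(-1)$ \cite[II.4.1, II.5.2, II.5.6]{BH}. The distance from $x^+$ to $x^-$ is at least $8\pi/7$, so every loop is a closed local geodesic. The group $G$ is torsion-free and hyperbolic, and hence it is cyclic or contains a nonabelian free group \cite[Chapter 8]{GH}. If it were cyclic, all its nontrivial elements would share a single axis, and all closed local geodesics of $P$ would have the same image. This is impossible, as $P$ has two distinct loops. A free subgroup of $G$ lifts to $\pi_1(X)$.
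\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Start with the closure of $S_0$. As long as some cluster contains more than $\ell$ edges of $X$, add one of them and take the closure again. Each step absorbs more than $\ell$ edges, so there are at most $f_1(X)/\ell$ steps. By Lemma \ref{lem:free}, at most one cluster remains at the end. One more edge absorbs it. The added edges together with $S_0$ form a contagious set.
\end{proof}

\section{Linial--Meshulam Process over a Field}\label{sec:field}

In this section $d\ge2$. Let $\Phi_c(a)=1-e^{-ca^d}$, and let $a_c=\lim_k\Phi_c^k(1)$ be its largest fixed point in $[0,1]$. For $\F=\Q$ the next statement is due to Linial and Peled \cite{LP}.

\begin{prop}\label{prop:shadow}
There is $c_*=c_*(d)$ such that, for every field $\F$ and every $d$-simplex $\sigma$,
\[
\lim_{n\to\infty}\P\big(\sigma\in\Sh_\F(\K(c/n))\big)=
\begin{cases}0,&c<c_*,\\ a_c^{d+1},&c>c_*.\end{cases}
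\]
\end{prop}

\subsection{Pinned Cocycles}
Fix $\F$. \emph{Pin} each $(d-1)$-simplex independently with probability $\theta$. Let $V=V(c,\theta)$ be the space of $(d-1)$-cochains $x$ over $\F$ that vanish on the pinned simplices and satisfy $x(\partial\sigma)=0$ for all $\sigma\in\K(c/n)$. A $(d-1)$-simplex $\tau$ is \emph{frozen} if $x(\tau)=0$ for all $x\in V$. A $d$-simplex $\sigma$ is \emph{implied} if $x(\partial\sigma)=0$ for all $x\in V$. Denote the probabilities of these events by $\alpha_n(c,\theta)$ and $q_n(c,\theta)$. Both are nondecreasing in $c$ and $\theta$. By duality, $q_n(c,0)$ is the probability in Proposition \ref{prop:shadow}.

By Helly's theorem, every sequence of values of $n$ has a subsequence along which $\alpha_n(c,\cdot)$ converges pointwise to a function $\alpha(c,\cdot)$ for all rational $c>0$. We work along such a subsequence. Call $\theta\in(0,1)$ \emph{regular} if all these functions are continuous at $\theta$. Only countably many $\theta$ are not regular. In the next three lemmas, $c$ is rational, $\theta$ is regular, and $\alpha=\alpha(c,\theta)$.

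\begin{lem}\label{lem:short}
Fix distinct $(d-1)$-simplices $\tau_0,\dots,\tau_j$. Let $D$ be the event that $\tau_0$ is not frozen but becomes frozen when $\tau_1,\dots,\tau_j$ are pinned. Then $\P(D)\to0$.
\end{lem}
\begin{proof}
Put $\rho=\P(D)$. Take $m=\Theta(n)$ copies of the configuration which agree on the vertices of $\tau_0$ and are otherwise vertex-disjoint. They share no $(d-1)$-simplex except $\tau_0$. By symmetry $D$ has probability $\rho$ for each copy. So, with probability at least $\rho/2$, it holds for at least $\rho m/2$ copies. Now pin every simplex independently with a further probability $\gamma$. If $\tau_1,\dots,\tau_j$ all get pinned in one of those copies, then $\tau_0$ becomes frozen. Therefore
\[
\alpha_n(c,\theta+\gamma)-\alpha_n(c,\theta)\ge\frac\rho2\big(1-(1-\gamma^j)^{\rho m/2}\big).
\]
Let $n\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{lem}\label{lem:quasi}
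For fixed distinct $(d-1)$-simplices $\tau_1,\dots,\tau_j$, the probability that all are frozen tends to $\alpha^j$.
\end{lem}
\begin{proof}
Let $\Fr$ be the set of frozen simplices. We first show that, for any deterministic family $\mathcal R$ of $e^{o(N)}$ sets of $(d-1)$-simplices,
\begin{equation}\label{eq:disc}
\frac1N\max_{R\in\mathcal R}\big||R\setminus\Fr|-(1-\alpha)|R|\big|\to0\quad\text{in probability}.
\end{equation}
We may assume that $\mathcal R$ contains the empty set and is closed under complements. Pin each member of $R$ with a further probability $\gamma$. Let $g_R$ be the expected drop in $\dim V$, conditionally on $\K(c/n)$ and the original pins. Clearly $g_R\le\gamma|R\setminus\Fr|$. If the new pins are added one at a time, each lowers the dimension unless its simplex is already frozen. By monotonicity this gives
\[
\E g_R\ge\gamma|R|\big(1-\alpha_n(c,\theta+\gamma)\big).
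\]
Adding one equation lowers the dimension by $0$ or $1$, with or without the new pins, so it changes $g_R$ by at most $1$. By Lemma \ref{lem:conc} and a union bound, $\max_R|g_R-\E g_R|=o(N)$ in probability. Letting $\gamma\to0$, we obtain
\[
|R\setminus\Fr|\ge(1-\alpha)|R|-o(N)
\]
in probability, uniformly over $\mathcal R$. When $R$ is the set of all simplices, the left side has mean $(1-\alpha+o(1))N$, so equality holds up to $o(N)$. Subtracting the inequality for the complement of $R$ proves \eqref{eq:disc}.

The rest is the counting argument for quasirandom hypergraphs \cite{CG}. By symmetry, the required probability is the expected average of $\prod_i1[\phi(\tau_i)\in\Fr]$ over all maps $\phi$ from the vertices of the configuration to $\{1,\dots,n\}$, up to $O(1/n)$. Replace the indicators by $\alpha$ one at a time. When replacing the $i$-th, fix $\phi$ outside $\tau_i$. Every other simplex misses a vertex of $\tau_i$. So the product of the remaining indicators has the form $\prod_{k=1}^dh_k(v_1,\dots,v_d)$, where $v_1,\dots,v_d$ are the images of the vertices of $\tau_i$, and $h_k$ is $\{0,1\}$-valued and does not depend on $v_k$. There are at most $2^{dn^{d-1}}$ such products. Summing one of them over the $d!$ orderings of $v_1,\dots,v_d$ gives a sum of $d!$ indicators of sets of simplices. Apply \eqref{eq:disc} to the family of all these sets. Each replacement then causes an error $o(1)$.
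\end{proof}

\begin{lem}\label{lem:fixed}
We have $q_n(c,\theta)\to\alpha^{d+1}$ and $\alpha=1-(1-\theta)e^{-c\alpha^d}$.
\end{lem}
\begin{proof}
A simplex is implied if all its facets are frozen. By Lemma \ref{lem:short}, the converse fails with probability $o(1)$. The first claim now follows from Lemma \ref{lem:quasi}.

Fix a $(d-1)$-simplex $\tau$, and let $V^\tau$ be the solution space after deleting all equations that involve $x(\tau)$. It is independent of these equations. Its law is that of $V$ conditioned on their absence, an event whose probability tends to $(1-\theta)e^{-c}>0$. Hence events of probability $o(1)$ for $V$ also have probability $o(1)$ for $V^\tau$. Call a vertex $v\notin\tau$ \emph{good} if the $d$ other facets of $\tau\cup\{v\}$ are frozen in $V^\tau$. By Lemma \ref{lem:quasi} and the second moment method, the proportion of good vertices tends to $\alpha^d$ in probability.

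Let $J=\{v\mid\tau\cup\{v\}\in\K(c/n)\}$. Each $v\in J$ gives an equation $x(\tau)=\lambda_v(x)$, where $\lambda_v$ is a signed sum over the other facets of $\tau\cup\{v\}$. If $\tau$ is pinned or $J$ contains a good vertex, then $\tau$ is frozen. This has limiting probability $1-(1-\theta)e^{-c\alpha^d}$.

Suppose that $\tau$ is frozen although neither of these occurs. By linear algebra there are $b_v\in\F$ with $\sum_{v\in J}b_v=1$ and $\sum_{v\in J}b_v\lambda_v=0$ on $V^\tau$. Choose $v$ with $b_v\ne0$. Since $v$ is not good, $\lambda_v$ involves a facet $\tau_0$ that is not frozen in $V^\tau$. The relation shows that $\tau_0$ becomes frozen when the other facets occurring in the forms $\lambda_w$, $w\in J$, are pinned. The set $J$ is independent of $V^\tau$ and $|J|$ is tight. By Lemma \ref{lem:short}, this case has probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
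Differentiating in $c$ as in \eqref{eq:deriv} gives, for every $\theta\in[0,1)$,
\begin{equation}\label{eq:dim}
\frac{\E\dim V(c,\theta)}N=1-\theta-\frac1{d+1}\int_0^c\big(1-q_n(u,\theta)\big)\,du+o(1).
\end{equation}
The left side differs from $\E\beta_\F(\K(c/n))/N$ by at most $\theta+o(1)$. For rational $u$, put $\alpha(u)=\lim_{\theta\downarrow0}\alpha(u,\theta)$, and extend this function monotonically to real $u$. Apply Lemma \ref{lem:fixed} and let $\theta\downarrow0$ through regular values. We find that $\Phi_u(\alpha(u))=\alpha(u)$ for rational $u$, and
\begin{equation}\label{eq:betti}
\lim_n\frac{\E\beta_\F(\K(c/n))}N=1-\frac1{d+1}\int_0^c\big(1-\alpha(u)^{d+1}\big)\,du .
\end{equation}

The positive fixed points of $\Phi_u$ solve $u=\psi(a)$, where $\psi(a)=\sum_{j\ge1}a^{j-d}/j$. This function is strictly convex in $\log a$ and tends to infinity at both ends of $(0,1)$. So there are at most two positive fixed points, and the smaller one is strictly decreasing in $u$. Since $\alpha$ is nondecreasing, there is $c_*\in[\min\psi,\infty]$ such that $\alpha(u)=0$ for $u<c_*$ and $\alpha(u)=a_u$ for $u>c_*$. By Lemma \ref{lem:decay}, \eqref{eq:betti} tends to $0$ as $c\to\infty$. Hence
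\[
c_*+\int_{c_*}^\infty(1-a_u^{d+1})\,du=d+1 .
\]
The left side is strictly increasing in $c_*\ge\min\psi$. Thus $c_*$ depends neither on $\F$ nor on the subsequence, and \eqref{eq:betti} holds along the full sequence. Compare it with \eqref{eq:dim} for $\theta=0$. The monotone functions $q_n(\cdot,0)$ have convergent integrals, so they converge at every continuity point of the limit.
\end{proof}

\subsection{Comparison of Minimum Spanning Acycles}

\begin{prop}\label{prop:modp}
For every fixed prime $p$, $\E\beta_{\F_p}(T_\Q)=o(N)$.
\end{prop}
\begin{proof}
Since $\beta_{\F_p}(T_{\F_p})=0$, we have $\beta_{\F_p}(T_\Q)\le|T_{\F_p}\setminus T_\Q|$. Let $\pi_n(c)$ be the probability that $\sigma$ lies in the shadow of $\K(c/n)\setminus\{\sigma\}$ over $\Q$ but not over $\F_p$. Separating the simplices heavier than $C/n$ and using Lemma \ref{lem:decay}, we get
\[
\E|T_{\F_p}\setminus T_\Q|\le\frac1n\binom n{d+1}\int_0^C\pi_n(c)\,dc+re^{-C/(d+1)}.
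\]
It therefore suffices to show that $\pi_n(c)\to0$ for $c\ne c_*$. For $c<c_*$ this follows from Proposition \ref{prop:shadow}.

For $c>c_*$ we use the local obstruction of \cite{ALLM}, which does not depend on the field. Consider pairs $(\tau,\sigma')$, where $\tau$ is a facet of a simplex $\sigma'\in\K(c/n)\cup\{\sigma\}$. Every pair is \emph{$0$-supported}. A pair $(\tau,\sigma')$ is \emph{$(k+1)$-supported} if there is a pair $(\tau,\sigma'')$ with $\sigma''\ne\sigma'$ such that $(\tau',\sigma'')$ is $k$-supported for all other facets $\tau'$ of $\sigma''$. Let $E_k$ be the event that all pairs $(\tau,\sigma)$ are $k$-supported.

If $\sigma$ is in the shadow of $\K(c/n)\setminus\{\sigma\}$ over some field, then it lies in the support of a $d$-cycle. Every facet occurring in this support occurs at least twice, so $E_k$ holds. The neighbourhood of $\sigma$ converges to $d+1$ independent Poisson$(c)$ $d$-trees attached to its facets \cite{ALLM,LP}. Hence $\P(E_k)\to\Phi_c^k(1)^{d+1}$. Both shadow events are contained in $E_k$, so Proposition \ref{prop:shadow} for $\F_p$ gives
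\[
\limsup_n\pi_n(c)\le\Phi_c^k(1)^{d+1}-a_c^{d+1}.
\]
Now let $k\to\infty$.
\end{proof}

\section{Expectation of Minimum Weight}\label{sec:main}

\subsection{Integer Homology}
\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
The case $d=1$ is \eqref{eq:HK}, so let $d\ge2$. Use the coupling of Lemma \ref{lem:sprinkle}. Let $T$ be the rational minimum spanning acycle for the weights $t'$, and put $H=H_{d-1}(T;\Z)$. The order of $H$ is the absolute value of an $r\times r$ minor of the boundary matrix \cite{Ka}. Hadamard's inequality gives $|H|\le(d+1)^{r/2}$. Let $b_p=\dim H/pH=\beta_{\F_p}(T)$. For every $P>1$,
\[
\sum_pb_p\le\sum_{p\le P}b_p+\frac{r\log(d+1)}{2\log P}.
\]
By Proposition \ref{prop:modp}, it follows that $\E\sum_pb_p=o(N)$.

For each prime $p$, add to $T$ the set $G_{\F_p}(T)$ computed from the independent weights $t''$. The $(d-1)$-st integer homology of the resulting complex is a quotient of the finite group $H$, and it has no quotient of prime order. Hence it vanishes. By Lemma \ref{lem:decay},
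\[
\E W^\Z\le\frac{\E W^\Q}{1-\delta}+\frac{d+1}{\delta n}\,\E\sum_pb_p=\frac{\E W^\Q}{1-\delta}+o(n^{d-1}).
\]
Since $\delta$ is arbitrary and $W^\Z\ge W^\Q$, the first claim follows from \eqref{eq:HK}. For $d\ge3$ every spanning complex is simply connected and has no reduced homology below degree $d-1$. The Hurewicz theorem then gives $\Wc=W^\Z$.
\end{proof}

\subsection{Collapsible Complexes}
By Lemma \ref{lem:decay}, the Betti number of $\K(c/n)$ decays exponentially in $c$. The gap in (ii) arises because the size of a contagious set decays only polynomially.

\begin{prop}\label{prop:cont}
Let $d\ge2$. There is $b=b(d)>0$ such that, for every fixed $c\ge1$, $\mu(\K(c/n))\ge bc^{2-4d}n^d$ with high probability.
\end{prop}
\begin{proof}
Put $k=d-1$ and
\[
\eta=(100dkc)^{-k},\qquad\xi=\frac{\eta}{200dc},\qquad\delta=\Big(\frac{\eta\xi}{20d}\Big)^2 .
\]
Then $\delta=bc^{2-4d}$ with $b$ depending only on $d$.

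Fix a set $S$ of at most $\delta n^d$ simplices of dimension $d-1$, and grow its closure $H$ as follows. At each step choose, by a fixed rule, an unexamined $d$-simplex with exactly one facet outside $H$. Examine whether it belongs to $\K(c/n)$, and if so add that facet to $H$. The vertex opposite the missing facet is the \emph{centre} of the examination. A vertex is \emph{heavy} once it lies in at least $\eta n^k$ members of $H$, and \emph{light} until then.

Initially at most $d\delta n/\eta<\xi n$ vertices are heavy. If $S$ is contagious, all vertices eventually become heavy. In that case stop as soon as $\xi n$ vertices are heavy. For large $n$, the set of heavy vertices then has size between $\xi n$ and $2\xi n$. We bound the probability that it equals a given set $A$ of such a size. Put $M=\eta|A|n^k$.

Call an examination \emph{special} if its centre is currently light and its missing facet contains a currently light vertex of $A$. For $v\in A$ and a vertex $w$, let $\mathcal B_{vw}$ be the family of $k$-element sets $\rho$ such that $\{v,w\}\cup\rho$ is examined, with centre $w$, while $v$ and $w$ are light. Let $\partial\mathcal B_{vw}$ be the family of $(k-1)$-element subsets of its members. At such an examination, $H$ contains $\{w\}\cup\rho$, and it contains $\{v,w\}\cup\rho'$ for all $(k-1)$-element subsets $\rho'\subset\rho$. Therefore
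\[
|\mathcal B_{vw}|\le\eta n^k,\qquad\sum_w|\partial\mathcal B_{vw}|\le k\eta n^k .
\]
The Loomis--Whitney inequality \cite{LW} gives $|\mathcal B|\le|\mathcal B|^{1/k}|\partial\mathcal B|$ for any family $\mathcal B$ of $k$-element sets. So there are at most $k\eta^{1+1/k}|A|n^d$ special examinations.

Whether an examination is special is known before its outcome. Hence the number $Z_1$ of successful special examinations is dominated by a binomial variable with mean at most $kc\eta^{1/k}M=M/(100d)$. Let $Z_2$ be the number of simplices of $\K(c/n)$ with at least two vertices in $A$. It is binomial, with mean at most $c|A|^2n^{k-1}\le M/(100d)$. By the Chernoff bound,
\begin{equation}\label{eq:chern}
\P\big(\max\{Z_1,Z_2\}\ge M/(4d)\big)\le2e^{-M/(4d)}\le2e^{-\eta\xi n^d/(4d)}.
\end{equation}

Suppose that the process stops with heavy set $A$. There are at least $M$ pairs $(v,\tau)$ with $v\in A\cap\tau$ such that $\tau$ belongs to $S$ or was added to $H$ while $v$ was light. In the latter case, the examination that added $\tau$ was special, or else its centre was heavy and so belongs to $A$. Thus $M\le d(|S|+Z_1+Z_2)$. Since $d|S|<M/2$, the event in \eqref{eq:chern} occurs.

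There are at most $2^n$ choices of $A$. Using $\delta\log(e/\delta)\le2\sqrt\delta$, there are at most $e^{\eta\xi n^d/(10d)}$ choices of $S$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $T$ be a collapsible spanning complex. We have $\wt(T)=\int_0^1|T\setminus\K(t)|\,dt$. The integrand is at least $\beta_\Q(\K(t))$. By Lemma \ref{lem:coll}, it is also at least $\mu(\K(t))-\binom{n-1}{d-1}$. Use the second bound on $[c/n,2c/n]$ and the first elsewhere. By \eqref{eq:life},
\[
\Wl-W^\Q\ge\frac cn\Big\{\mu(\K(2c/n))-\binom{n-1}{d-1}-\beta_\Q(\K(c/n))\Big\}.
\]
By Proposition \ref{prop:cont} and Lemmas \ref{lem:decay} and \ref{lem:conc}, the expression in braces is with high probability at least
\[
\big(b(2c)^{2-4d}-2e^{-c/(d+1)}-o(1)\big)n^d .
\]
The coefficient is positive for large fixed $c$. Together with \eqref{eq:HK}, this proves the claim.
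\end{proof}

\subsection{Dimension Two}
Let $d=2$. Theorem \ref{thm:det} will provide a contagious set of size $o(n^2)$. The next lemma shows that any such set can be generated from a tree at cost $o(n)$.

\begin{lem}\label{lem:complete}
There is an absolute constant $C$ with the following property. Let $0<\varepsilon<1/4$, let $n\ge n_0(\varepsilon)$, and let $S$ be any fixed set of edges. There is a random spanning complex $Z$ in which the closure of the star at vertex $1$ contains $S$, and
\[
\E\,\wt(Z)\le C\Big(\varepsilon n+\frac{|S|}{\varepsilon^3n}\Big).
\]
\end{lem}
\begin{proof}
We build $Z$ in three steps. By Lemma \ref{lem:sprinkle}, at the price of a factor $2$, the last step may use weights independent of those in the first two. Put $a=\lfloor\varepsilon n\rfloor$, $k=\lfloor\varepsilon a\rfloor$ and $A=\{1,\dots,a\}$.

First, generate all edges inside $A$ by the construction \eqref{eq:lex}. The expected cost is at most $2a$.

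Second, for each $v\notin A$, define a path $w_0=1,w_1,\dots,w_k$ in $A$. Here $w_{i+1}$ is the unvisited vertex $w$ that minimizes the weight of $vw_iw$. The triangles $vw_iw_{i+1}$ generate the edges $vw_1,\dots,vw_k$. Each step examines only new triangles, so the expected cost for $v$ is at most $k/(a-k)\le2\varepsilon$. The sets $U_v=\{w_1,\dots,w_k\}$ are independent uniform $k$-element subsets of $A\setminus\{1\}$. For $v\in A$, put $U_v=A\setminus\{1,v\}$.

Third, let $uv\in S$ be an edge not yet generated. Add the lightest triangle $uvw$ with $w\in\{1\}\cup(U_u\cap U_v)$. If one of $u,v$ is in $A$, then $|U_u\cap U_v|\ge k-1$. Otherwise $|U_u\cap U_v|$ is hypergeometric, with mean at least $\varepsilon^3n/2$ and variance at most its mean. By Chebyshev's inequality, the expected weight of the added triangle is $O(1/(\varepsilon^3n))$ in both cases.
\end{proof}

\begin{prop}\label{prop:upper}
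We have $\limsup_n\E\Wl/n<\zeta(3)$.
\end{prop}
\begin{proof}
By Frieze's theorem, $\E\,\wt(T_{\rm cone})=(\zeta(3)+o(1))n$. We improve this complex. Call an edge $uv$ with $1<u<v$ and $n/2<v\le3n/4$ \emph{replaceable} if
\begin{enumerate}
\item[(a)] $u$ is a leaf of $M_v$, and its edge in $M_v$ has weight more than $\lambda=8/n$;
\item[(b)] $uv\notin M_w$ for all $w>v$;
\item[(c)] $t_{uvw}\le6/n$ for some $w>3n/4$.
\end{enumerate}
By (a) and (b), the only triangle of $T_{\rm cone}$ containing $uv$ is the one that generates it. For every replaceable edge, exchange this triangle for the one in (c). The star remains contagious, because the other edges are generated as before and $uw,vw$ are not replaceable. Each exchange saves at least $2/n$. So it suffices to show that each of the $\Theta(n^2)$ candidate edges is replaceable with probability bounded away from $0$.

The trees $M_w$ depend on disjoint sets of weights, and $\P(uv\in M_w)=2/(w-1)\le4/n$ for $w>v$. Hence (b) and (c) are independent of (a), and hold together with probability at least
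\[
(1-4/n)^{n/2}\big(1-(1-2/n)^{n/4}\big).
\]

For (a), consider the weighted complete graph defining $M_v$. With probability at least $(1-\lambda)^n$, all edges at $u$ are heavier than $\lambda$. Condition on this event and on the lightest edge $uy$ at $u$. Let $h(x,y)$ be the time at which $x$ and $y$ become connected in the graph process on the $m=v-2$ vertices other than $u$. The vertex $u$ is a leaf if, for every $x\ne y$, the edge $ux$ is heavier than $h(x,y)$. For a given $x$, this fails with probability at most $\E(h(x,y)-\lambda)_+/(1-\lambda)$. By \eqref{eq:deriv} and Lemma \ref{lem:decay} for $d=1$,
\[
\binom m2\E(h(x,y)-\lambda)_+=\int_\lambda^1\E R(t)\,dt\le(m-1)e^{-m\lambda/2}.
\]
The expected number of failures is therefore at most $(2+o(1))e^{-2}<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Use the coupling of Lemma \ref{lem:sprinkle}. Let $T$ attain $W^*$ for the weights $t'$, and let $\K'$ be the corresponding process. Fix $c$ and $\ell$. Let $S_0$ consist of
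\begin{itemize}
\item the star at vertex $1$;
\item all edges of the triangles in $T\setminus\K'(c/n)$;
\item one edge from each cycle of length at most $12\ell$ in the incidence graph of $\K'(c/n)$.
\end{itemize}
This set satisfies the hypothesis of Theorem \ref{thm:det} for $X=T$.

Since $\E W^*\le\E\Wl\le2n$, we have $\E|T\setminus\K'(c/n)|\le2n^2/c$. The $j$ triangles on a cycle of length $2j$ span at most $j+1$ vertices. Indeed, each triangle after the first adds at most one vertex, and the last adds none. So the expected number of such cycles is $O(n^{j+1}(c/n)^j)=O(n)$. Theorem \ref{thm:det} gives
\[
\E\mu(T)\le6n^2/c+n^2/\ell+O(n).
\]
As $c$ and $\ell$ are arbitrary, $\E\mu(T)=o(n^2)$.

Apply Lemma \ref{lem:complete}, with the weights $t''$, to a smallest contagious set of $T$. The star is contagious in $T\cup Z$, so this complex contains a collapsible spanning complex by Lemma \ref{lem:coll}. Hence
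\[
\E\Wl\le\frac{\E W^*}{1-\delta}+\frac{C\varepsilon n}{\delta}+o(n).
\]
Let $n\to\infty$, then $\varepsilon\to0$, and then $\delta\to0$. Since $W^*\le\Wc\le\Wl$, we obtain $\E|\Wl-W^*|=o(n)$ and $\E\Wc=\E\Wl+o(n)$. The two strict inequalities follow from part (ii) and Proposition \ref{prop:upper}.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

\subsection{Limiting Constant in Dimension Two}
Theorem \ref{thm:main} reduces a minimization over an undecidable property, simple connectivity, to the combinatorial quantity $\Wl$. We expect $\E\Wl/n$ to converge, but we have not proved this and do not know its value. The limit would be the homotopical counterpart of $\zeta(3)$ in dimension two.

\subsection{Fundamental Groups of Light Complexes}
Let $d=2$. By parts (ii) and (iii), with high probability every spanning complex of weight at most $(I_1+\kappa_2/2)n$ has a nonabelian free subgroup in its fundamental group. This applies to the minimum spanning acycle. By part (i) it also applies to the complex attaining $W^\Z$, whose fundamental group is perfect.

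\subsection{Contractible Complexes in Higher Dimensions}
For $d\ge3$, the least weight of a contractible spanning complex lies between $W^\Z$ and $\Wl$. The complex constructed in the proof of part (i) has $r+o(N)$ simplices of dimension $d$ in expectation, whereas a contractible one has exactly $r$. We do not know whether removing this excess changes the leading constant.

\end{document}
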